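\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{as}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\MW}{\mathcal{M}_W}
\newcommand{\re}{\operatorname{Re}}

\title{A short proof of the nonlinear adiabatic theorem\\ for the Gross-Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the adiabatic theorem of Bachmann and Schraven for the repulsive Gross-Pitaevskii (GP) equation in a slowly varying trap. The hypotheses are theirs, and so is the conclusion: the error in the energy norm, phase included, is of first order in the adiabatic parameter. We fix the phase as in modulation theory and test the real part of the equation against two functions. One test controls the phase, and the other closes a Gr\"onwall estimate for the energy. No parallel transport is needed. We also recover the three versions of the theorem for Schr\"odinger operators, including global existence for subquadratic and polynomially growing traps.
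\end{abstract}

\section{Introduction}

A quantum system that is prepared in its ground state and driven slowly is expected to follow the instantaneous ground state. For linear evolutions with a spectral gap, this is the adiabatic theorem of Born and Fock~\cite{BF} and Kato~\cite{Kato}.

For a dilute Bose-Einstein condensate the effective theory is nonlinear. In a trap $V_s$, the role of the ground state is played by the non-negative normalized minimizer $\omega_s$ of the GP functional
\begin{equation}\label{eq:GPfunctional}
\E_s(u)=\int_{\R^3}\Big(|\nabla u|^2+V_s|u|^2+\frac\kappa2|u|^4\Big),\qquad \kappa>0,
\end{equation}
see~\cite{LSY}. It satisfies $(-\Delta+V_s+\kappa\omega_s^2)\omega_s=\mu_s\omega_s$ for some $\mu_s\in\R$. If the trap varies with the slow time $s=\varepsilon t\in[0,1]$, the condensate evolves by
\begin{equation}\label{eq:GP}
i\varepsilon\,\partial_s\psi=(-\Delta+V_s+\kappa|\psi|^2)\psi,\qquad \psi(0)=\omega_0 .
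\end{equation}
Bachmann and Schraven~\cite{BS} recently proved that $e^{\frac i\varepsilon\int_0^s\mu_\tau d\tau}\psi(s)=\omega_s+O(\varepsilon)$ in the energy norm. Their main result is an abstract theorem on quadratic forms, Theorem~\ref{thm:abstract} below, from which they deduce three theorems on~\eqref{eq:GP}. The purpose of this note is a simpler proof of the abstract theorem. We prove the three consequences as well, and we use no result of~\cite{BS}.

We close with the related literature. Earlier nonlinear adiabatic theorems are due to Gang and Grech~\cite{GG} for small mass and a weak trap, to Sparber~\cite{Sparber} for weak nonlinearities, and to Fermanian-Kammerer and Joye~\cite{FJ} for nonlinearities that involve finitely many components of the state. We take from~\cite{BS} the idea of estimating the energy relative to the ground state. Our choice of phase is the symplectic orthogonality condition of modulation theory. It goes back to Weinstein~\cite{Weinstein}, is combined with energy estimates for solitary waves in~\cite{FGJS,AbouSalem}, and is combined with dispersive estimates in~\cite{GG}. Our contribution is the observation that, with this choice, the whole theorem follows from the single identity~\eqref{eq:key}.

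\section{Results}

The traps are compared with a fixed potential $W$.

\begin{as}\label{as:W}
$W\in L^\infty_{\rm loc}(\R^3)$, $W\ge1$, and $\operatorname{ess\,inf}_{|x|\ge R}W(x)\to\infty$ as $R\to\infty$.
\end{as}

Let $\MW$ and $\Q_W$ be the spaces defined by the norms
\[
\|f\|_{\MW}=\|f/W\|_\infty,\qquad \|u\|_{\Q_W}^2=\int_{\R^3}\big(|\nabla u|^2+W|u|^2\big).
\]

\begin{as}\label{as:V}
$V\in C^2([0,1],\MW)$, and there are $c,C,M>0$ with $cW\le V_s+M\le CW$ for all $s$.
\end{as}

The minimizer $\omega_s$ then exists and is unique, see Proposition~\ref{prop:verify}. We set
\begin{equation}\label{eq:concrete}
\Q=\Q_W,\qquad a_s(u,v)=\int_{\R^3}\big(\overline{\nabla u}\cdot\nabla v+V_s\overline uv\big).
\end{equation}
For any form we abbreviate $a[u]=a(u,u)$, and a prime denotes $d/ds$. The $L^2$ product $\langle\cdot,\cdot\rangle$ is antilinear in its first argument. It embeds $L^2$ in the antidual $\Q^*$, and we use the same bracket for the pairing of $\Q$ with $\Q^*$. A \emph{solution} is a function $\psi\in C([0,1],\Q)\cap C^1([0,1],\Q^*)$ such that
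\begin{equation}\label{eq:weak}
i\varepsilon\langle u,\psi'\rangle=a_s(u,\psi)+\kappa\langle u,|\psi|^2\psi\rangle\quad\text{for all }u\in\Q,\qquad\psi(0)=\omega_0 .
\end{equation}
It obeys the \emph{balance law} if, for all $s$,
\begin{equation}\label{eq:balance}
\E_s(\psi(s))=\E_0(\omega_0)+\int_0^sa_\tau'[\psi(\tau)]\,d\tau .
\end{equation}
We use the same terms on subintervals $[0,T]\subset[0,1]$.

\begin{theorem}\label{thm:sub}
Let Assumptions~\ref{as:W} and~\ref{as:V} hold. Suppose that each $V_s$ is smooth and that $\sup_s\|\partial_x^\beta V_s\|_\infty<\infty$ for all $|\beta|\ge2$. Then for every $\varepsilon>0$ there is a solution $\psi$ that obeys the balance law and satisfies
\begin{equation}\label{eq:main}
\sup_{s\in[0,1]}\Big\|e^{\frac i\varepsilon\int_0^s\mu_\tau d\tau}\psi(s)-\omega_s\Big\|_\Q\le D\varepsilon,
\end{equation}
where $D$ does not depend on $\varepsilon$.
\end{theorem}

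Faster growth is allowed if the driving is bounded.

\begin{theorem}\label{thm:poly}
Let $m\ge2$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Let $W\ge1$ be smooth, with $W\ge c\langle x\rangle^m$ for some $c>0$ and $|\partial^\beta W|\le C_\beta\langle x\rangle^{m-|\beta|}$ for all $\beta\in\mathbb N_0^3$. If $V_s=W+B_s$ with $B\in C^2([0,1],W^{1,\infty}(\R^3,\R))$, then the conclusion of Theorem~\ref{thm:sub} holds.
\end{theorem}

For general traps, the estimate is valid whenever the dynamics exists.

\begin{theorem}\label{thm:cond}
Under Assumptions~\ref{as:W} and~\ref{as:V} there is $D>0$ such that, for every $\varepsilon>0$, every solution obeying the balance law satisfies~\eqref{eq:main}.
\end{theorem}

\subsection{An abstract setting}

We now replace~\eqref{eq:concrete} by a general space and general forms.

\begin{as}[Form domain]\label{as:Q}
$\Q$ is a complex Hilbert space, continuously and densely embedded in $H^1(\R^3)$, on which complex conjugation acts isometrically.
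\end{as}

We denote by $\Q_\R$ the real Hilbert space of real-valued elements of $\Q$.

\begin{as}[Quadratic forms]\label{as:a}
The $a_s$ are Hermitian forms on $\Q$ with $a_s(\overline u,\overline v)=\overline{a_s(u,v)}$. The operators $A_sv=a_s(\cdot,v)$ satisfy $A\in C^1([0,1],\mathcal B(\Q,\Q^*))$. There are $c_a,M>0$ such that $a_s[u]+M\|u\|_2^2\ge c_a\|u\|_\Q^2$ for all $s$ and $u$.
\end{as}

\begin{as}[Ground states]\label{as:omega}
There are $\omega\in C^2([0,1],\Q_\R)$ and $\mu\in C^1([0,1],\R)$ with
\begin{equation}\label{eq:EL}
\|\omega_s\|_2=1,\qquad A_s\omega_s+\kappa\omega_s^3=\mu_s\omega_s\quad\text{in }\Q^*.
\end{equation}
\end{as}

Define
\[
\E_s(u)=a_s[u]+\frac\kappa2\|u\|_4^4,\qquad b_s(u,v)=a_s(u,v)+\kappa\langle u,\omega_s^2v\rangle-\mu_s\langle u,v\rangle .
\]
Solutions and the balance law are again defined by~\eqref{eq:weak} and~\eqref{eq:balance}.

\begin{as}[Spectral gap]\label{as:gap}
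There is $g>0$ such that, for all $s\in[0,1]$ and $u\in\Q$,
\begin{equation}\label{eq:gap}
b_s[u]\ge g\,\|u-\langle\omega_s,u\rangle\omega_s\|_2^2 .
\end{equation}
\end{as}

\begin{theorem}\label{thm:abstract}
Under Assumptions~\ref{as:Q}--\ref{as:gap} there is $D>0$ such that, for every $\varepsilon>0$, every solution obeying the balance law satisfies~\eqref{eq:main}.
\end{theorem}

These four theorems are Theorems 2.1, 2.2, 2.3 and 2.5 of~\cite{BS}. The remaining assumptions of that paper say that a solution obeying the balance law exists for small $\varepsilon$. We have moved this condition into the statements.

\subsection{Outline of the paper}

Section~\ref{sec:abstract} contains the complete proof of Theorem~\ref{thm:abstract}. Section~\ref{sec:cond} verifies its hypotheses for Schr\"odinger operators. Sections~\ref{sec:sub} and~\ref{sec:poly} provide the solutions in Theorems~\ref{thm:sub} and~\ref{thm:poly}.

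\section{Proof of Theorem~\ref{thm:abstract}}\label{sec:abstract}

\subsection{Outline of the proof}

After removing the dynamical phase, we write the solution as $e^{i\theta}(\omega+\xi+i\eta)$ with $\xi,\eta$ real. We fix $\theta$ by the condition $\langle\alpha,\eta\rangle=0$, where $\alpha$ is mapped to a multiple of $\omega$ by the linearization of~\eqref{eq:EL}. Then we test the real part of the equation twice, discarding terms of second order in $(\varepsilon,\xi,\eta)$. The test function $\alpha$ shows that $\varepsilon\theta'$ is itself of second order. The test function $\omega'$ shows that the derivative of the relative energy agrees with that of $2\varepsilon\langle\omega',\eta\rangle$. Since the relative energy dominates $\|\xi+i\eta\|_\Q^2$, Gr\"onwall's lemma finishes the proof.

\paragraph{Comparison with earlier proofs.}
The proof in~\cite{BS} passes to Kato's moving frame, proves an exact balance law for a corrected Hamiltonian, and bounds the time derivative of the transported energy functional. This gives closeness up to a phase. A second argument then treats the phase of $\langle\omega,\psi\rangle$: a rough bound comes first, and it is improved by inverting the projected linearization and integrating by parts. Here~\eqref{eq:key} replaces both arguments. All that remains of the corrected Hamiltonian is the boundary term in~\eqref{eq:energy}, and the phase is estimated in one line. Unlike~\cite{GG,FGJS}, we do not modulate the frequency, because mass conservation supplies the second orthogonality condition up to a quadratic error. This makes $\theta$ explicit.

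\subsection{A priori estimates}

In this section, the constants $C$ and those in $O(\cdot)$ do not depend on $s$, on $\varepsilon$ or on the solution. We often omit $s$. By~\eqref{eq:EL} we have $b(\cdot,\omega)=0$ and $\langle\omega,\omega'\rangle=0$. The embedding $H^1\subset L^6$ gives
\begin{equation}\label{eq:cubic}
\|uvw\|_2\le C\|u\|_\Q\|v\|_\Q\|w\|_\Q .
\end{equation}

\begin{lemma}\label{lem:apriori}
A solution on $[0,T]\subset[0,1]$ that obeys the balance law satisfies $\|\psi\|_2=1$ and $\|\psi\|_\Q\le C$, with $C$ independent of $T$.
\end{lemma}

\begin{proof}
Divide $\|\psi(t)\|_2^2-\|\psi(s)\|_2^2=\re\langle\psi(t)+\psi(s),\psi(t)-\psi(s)\rangle$ by $t-s$ and let $t\to s$. The limit is $2\re\langle\psi,\psi'\rangle$, which vanishes by~\eqref{eq:weak}. So the mass is conserved, and~\eqref{eq:balance} gives
\[
c_a\|\psi(s)\|_\Q^2\le\E_s(\psi(s))+M\le C+C\int_0^s\|\psi\|_\Q^2\,d\tau .
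\]
Now apply Gr\"onwall's lemma.
\end{proof}

\begin{lemma}\label{lem:coercive}
For all $u\in\Q$,
\begin{equation}\label{eq:coercive}
\|u\|_\Q^2\le C\big(b[u]+|\langle\omega,u\rangle|^2\big).
\end{equation}
If $\|u\|_2=1$, and $\alpha\in L^2$ satisfies $\langle\alpha,\omega\rangle=1$ and $\langle\alpha,u\rangle\ge0$, then
\begin{equation}\label{eq:stable}
\|u-\omega\|_\Q^2\le C\|\alpha\|_2^2\,\big(\E(u)-\E(\omega)\big).
\end{equation}
\end{lemma}

\begin{proof}
Assumption~\ref{as:a} gives $c_a\|u\|_\Q^2\le b[u]+(M+|\mu|)\|u\|_2^2$, and~\eqref{eq:gap} gives $\|u\|_2^2\le g^{-1}b[u]+|\langle\omega,u\rangle|^2$. This proves~\eqref{eq:coercive}.

Next put $r=\langle\alpha,u\rangle$ and $w=u-\langle\omega,u\rangle\omega$, so that $u-r\omega=w-\langle\alpha,w\rangle\omega$. As $r\ge0$, the triangle inequality gives $|1-r|\le\|u-r\omega\|_2$. Using $\|\alpha\|_2\ge1$ and~\eqref{eq:coercive}, we find
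\[
\|u-\omega\|_\Q^2\le C\|u-r\omega\|_\Q^2\le C\|\alpha\|_2^2\|w\|_\Q^2\le C\|\alpha\|_2^2\,b[w].
\]
Finally $b[w]=b[u]$, and expanding the square with $\mu=a[\omega]+\kappa\|\omega\|_4^4$ shows that
\[
b[u]+\frac\kappa2\big\||u|^2-\omega^2\big\|_2^2=\E(u)-\E(\omega).\qedhere
\]
\end{proof}

\subsection{Two test functions}

We linearize~\eqref{eq:EL} in real directions and add a term of rank one. That is, we define the symmetric operator $L_s:\Q_\R\to\Q_\R^*$ by
\begin{equation}\label{eq:L}
\langle u,Lv\rangle=b(u,v)+2\kappa\langle u,\omega^2v\rangle+\langle u,\omega\rangle\langle\omega,v\rangle .
\end{equation}
It is bounded by~\eqref{eq:cubic} and coercive by~\eqref{eq:coercive}. Hence it is invertible and $\langle\omega,L^{-1}\omega\rangle>0$. It is $C^1$ in $s$, and therefore so is its inverse. Set
\[
\alpha=\lambda L^{-1}\omega,\qquad\lambda=\langle\omega,L^{-1}\omega\rangle^{-1}.
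\]
Both $\alpha$ and $\omega'$ belong to $C^1([0,1],\Q_\R)$, and
\begin{equation}\label{eq:tests}
\langle\alpha,\omega\rangle=1,\qquad L\alpha=\lambda\omega,\qquad L\omega'=\mu'\omega-A'\omega .
\end{equation}
The last identity is the derivative of~\eqref{eq:EL}, since $\langle\omega,\omega'\rangle=0$.

\subsection{Conclusion of the proof of Theorem~\ref{thm:abstract}}

Let $\phi(s)=e^{\frac i\varepsilon\int_0^s\mu_\tau d\tau}\psi(s)$. The function $\langle\alpha,\phi\rangle$ is $C^1$ and equals $1$ at $s=0$. Let $T\in(0,1]$ be maximal such that $r:=|\langle\alpha,\phi\rangle|\ge\frac12$ on $[0,T]$. On this interval, write $\langle\alpha,\phi\rangle=re^{i\theta}$ with $\theta\in C^1$ and $\theta(0)=0$. Put
\[
\chi=e^{-i\theta}\phi=\omega+\xi+i\eta\quad(\xi,\eta\in\Q_\R),\qquad\delta=\|\chi-\omega\|_\Q .
\]
Then $\|\xi\|_\Q,\|\eta\|_\Q\le\delta$, and $\delta\le C$ by Lemma~\ref{lem:apriori}. The choice of $\theta$ and $\|\chi\|_2=1$ give
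\begin{equation}\label{eq:orth}
\langle\alpha,\chi\rangle=r,\qquad\langle\alpha,\eta\rangle=0,\qquad\langle\omega,\xi\rangle=-\tfrac12\|\chi-\omega\|_2^2=O(\delta^2).
\end{equation}

\paragraph{The basic identity.}
In terms of $\chi$, equation~\eqref{eq:weak} reads
\[
i\varepsilon\langle u,\chi'\rangle=b(u,\chi)+\kappa\langle u,(|\chi|^2-\omega^2)\chi\rangle+\varepsilon\theta'\langle u,\chi\rangle .
\]
Let $u$ be $\alpha$ or $\omega'$ and take real parts. The left side becomes $-\varepsilon\frac d{ds}\langle u,\eta\rangle+\varepsilon\langle u',\eta\rangle$, and $\varepsilon\langle u',\eta\rangle=O(\varepsilon\delta)$. On the right, $\re b(u,\chi)=b(u,\xi)$ and
\[
\re\big((|\chi|^2-\omega^2)\chi\big)=(2\omega\xi+\xi^2+\eta^2)(\omega+\xi)=2\omega^2\xi+O(\delta^2)\quad\text{in }L^2,
\]
by~\eqref{eq:cubic} and $\delta\le C$. The rank-one term of $\langle u,L\xi\rangle=\langle\xi,Lu\rangle$ is $O(\delta^2)$ by~\eqref{eq:orth}. Therefore
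\begin{equation}\label{eq:key}
-\varepsilon\frac d{ds}\langle u,\eta\rangle=\langle\xi,Lu\rangle+\varepsilon\theta'\re\langle u,\chi\rangle+O(\varepsilon^2+\delta^2).
\end{equation}
Take $u=\alpha$. By~\eqref{eq:tests} and~\eqref{eq:orth}, the left side vanishes, $\langle\xi,L\alpha\rangle=O(\delta^2)$, and $\langle\alpha,\chi\rangle\ge\frac12$. Hence
\begin{equation}\label{eq:phase}
\varepsilon\theta'=O(\varepsilon^2+\delta^2).
\end{equation}
Now take $u=\omega'$. By~\eqref{eq:tests}, \eqref{eq:orth} and~\eqref{eq:phase},
\begin{equation}\label{eq:work}
\varepsilon\frac d{ds}\langle\omega',\eta\rangle=a'(\xi,\omega)+O(\varepsilon^2+\delta^2).
\end{equation}

\paragraph{The energy estimate.}
By~\eqref{eq:EL}, $\frac d{ds}\E_s(\omega_s)=a'[\omega]+2\mu\langle\omega',\omega\rangle=a'[\omega]$. We subtract the integral of this identity from~\eqref{eq:balance}, in which $\psi$ may be replaced by $\chi$. Since $a'$ is real and Hermitian, $a'[\chi]-a'[\omega]=2a'(\xi,\omega)+O(\delta^2)$. Thus~\eqref{eq:work} and $\eta(0)=0$ yield
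\begin{equation}\label{eq:energy}
\E_s(\chi(s))-\E_s(\omega_s)=2\varepsilon\langle\omega_s',\eta(s)\rangle+\int_0^sO(\varepsilon^2+\delta^2)\,d\tau .
\end{equation}
Inequality~\eqref{eq:stable} applies to $u=\chi$, and so
\[
\delta(s)^2\le C\varepsilon\delta(s)+C\varepsilon^2+C\int_0^s\delta^2\,d\tau .
\]
We absorb the first term on the right by Young's inequality, and Gr\"onwall's lemma gives $\delta\le C\varepsilon$. Then~\eqref{eq:phase} gives $|\theta'|\le C\varepsilon$. Consequently
\[
\|\phi-\omega\|_\Q\le\delta+|\theta|\,\|\omega\|_\Q\le C\varepsilon\quad\text{on }[0,T],
\]
with $C$ independent of $T$.

In particular $r(T)\ge1-C\varepsilon$. For $\varepsilon$ below some fixed $\varepsilon_0>0$ this exceeds $\frac12$, which forces $T=1$ and proves~\eqref{eq:main}. For $\varepsilon\ge\varepsilon_0$, Lemma~\ref{lem:apriori} gives $\|\phi-\omega\|_\Q\le C\le C\varepsilon/\varepsilon_0$ directly. \hfill$\square$

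\section{Proof of Theorem~\ref{thm:cond}}\label{sec:cond}

In view of Theorem~\ref{thm:abstract}, it suffices to prove the following. Its first assertion is classical, compare~\cite{LSY}.

\begin{prop}\label{prop:verify}
Under Assumptions~\ref{as:W} and~\ref{as:V}, the functional~\eqref{eq:GPfunctional} has a unique non-negative minimizer $\omega_s$ on $\{u\in\Q_W:\|u\|_2=1\}$. With this $\omega_s$ and the choice~\eqref{eq:concrete}, Assumptions~\ref{as:Q}--\ref{as:gap} hold.
\end{prop}

\begin{proof}
Assumption~\ref{as:Q} is clear. The bound $|\int f\overline uv|\le\|f\|_{\MW}\|u\|_\Q\|v\|_\Q$ shows that $s\mapsto A_s$ is $C^2$. Hence Assumption~\ref{as:a} holds, with $c_a=\min(1,c)$.

\emph{Fixed $s$.} The embedding $\Q\subset L^2$ is compact, by Rellich's theorem and the tail bound $\int_{|x|\ge R}|u|^2\le\|u\|_\Q^2/\operatorname{ess\,inf}_{|x|\ge R}W$. So the constraint set is weakly closed in $\Q$. The functional $\E_s+M\|\cdot\|_2^2$ is convex, continuous and coercive, so a minimizer exists. Its modulus $\omega_s$ is again a minimizer. It satisfies~\eqref{eq:EL} with $\mu_s=a_s[\omega_s]+\kappa\|\omega_s\|_4^4$. Moreover $\sup_s\|\omega_s\|_\Q<\infty$, because $\E_s(\omega_s)\le\E_s(\omega_0)\le C$.

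The form $b_s$ is that of $-\Delta+U$ with $U=V_s+\kappa\omega_s^2-\mu_s$. Its domain is $\Q$, so the spectrum is discrete. The potential $U$ is in $L^2_{\rm loc}$, is bounded below, and tends to $+\infty$. For such potentials the lowest eigenvalue is simple and has an almost everywhere positive eigenfunction~\cite[Theorem~XIII.47]{RS}. The non-negative eigenfunction $\omega_s$ is not orthogonal to it, and hence is a multiple of it. Thus~\eqref{eq:gap} holds at this $s$ with some $g_s>0$. The proof of Lemma~\ref{lem:coercive} involves only one value of $s$, so the lemma is available with a constant $C_s$. With $\alpha=\omega_s$ it gives
\begin{equation}\label{eq:unique}
\|u-\omega_s\|_\Q^2\le C_s\big(\E_s(u)-\E_s(\omega_s)\big)\quad\text{for }u\in\Q,\ u\ge0,\ \|u\|_2=1 .
\end{equation}
In particular $\omega_s$ is unique.

\emph{Continuity and the uniform gap.} Since $\E_t(\omega_t)\le\E_t(\omega_s)$,
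\[
\E_s(\omega_t)-\E_s(\omega_s)\le(a_s-a_t)[\omega_t]+(a_t-a_s)[\omega_s]\le C|t-s| .
\]
By~\eqref{eq:unique}, $\omega$ is continuous in $\Q$. Hence $\mu$ is continuous, and the form $b_s[u]+|\langle\omega_s,u\rangle|^2$ is norm continuous in $s$. Its infimum over $\|u\|_\Q=1$ is then a continuous function of $s$. This function is positive by~\eqref{eq:coercive}, so it has a positive minimum $g$ on $[0,1]$. For $w=u-\langle\omega_s,u\rangle\omega_s$ we obtain $b_s[u]=b_s[w]\ge g\|w\|_\Q^2\ge g\|w\|_2^2$. This is Assumption~\ref{as:gap}.

\emph{Regularity.} Extend $A_s$ to a $C^2$ curve on an open interval. The pair $(\omega_s,\mu_s)$ is a zero of
\[
\Q_\R\times\R\ni(u,\mu)\longmapsto\big(A_su+\kappa u^3-\mu u,\ \tfrac12(\|u\|_2^2-1)\big)\in\Q_\R^*\times\R,
\]
and this map is jointly $C^2$ in $(s,u,\mu)$ by~\eqref{eq:cubic}. Its derivative in $(u,\mu)$ at that zero is
\[
(v,\nu)\longmapsto\big(Lv-(\nu+\langle\omega,v\rangle)\omega,\ \langle\omega,v\rangle\big),
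\]
where $L$ is given by~\eqref{eq:L} and is invertible by~\eqref{eq:coercive}. The image equals $(f,y)$ if and only if $v=L^{-1}f+(\nu+y)L^{-1}\omega$ and $\langle\omega,v\rangle=y$. As $\langle\omega,L^{-1}\omega\rangle>0$, these conditions determine exactly one pair $(v,\nu)$. So the derivative is an isomorphism, and the implicit function theorem gives a locally unique $C^2$ branch of zeros. The continuous curve $(\omega_s,\mu_s)$ must coincide with it locally. This proves Assumption~\ref{as:omega}.
\end{proof}

\section{Proof of Theorem~\ref{thm:sub}}\label{sec:sub}

By Theorem~\ref{thm:cond}, we only have to find a solution on $[0,1]$ that obeys the balance law.

\subsection{Energy balance}

The next lemma serves for both classes of traps. As in Ozawa's work~\cite{Ozawa}, we use space-time integrability in place of approximate solutions. The tool here is the classical one of averaging in time.

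\begin{lemma}\label{lem:balance}
Let Assumptions~\ref{as:W} and~\ref{as:V} hold. A solution on $[0,T]$ with $\int_0^T\|\psi\|_\infty^2\,ds<\infty$ obeys the balance law.
\end{lemma}

\begin{proof}
Write $N(u)=\kappa|u|^2u$. Fix $T'<T$, and for small $h>0$ put $f_h(s)=h^{-1}\int_s^{s+h}f$ on $[0,T']$. Then $\psi_h\in C^1([0,T'],\Q)$. As $h\to0$, we have $\psi_h\to\psi$ in $\Q$ and $\psi_h'\to\psi'$ in $\Q^*$, both uniformly. The averaged equation $i\varepsilon\psi_h'=(A\psi)_h+N(\psi)_h$ implies $\re\langle\psi_h',(A\psi)_h+N(\psi)_h\rangle=0$. So the chain rule gives
\[
\frac d{ds}\E_s(\psi_h)=a_s'[\psi_h]+2\re\langle\psi_h',A_s\psi_h-(A\psi)_h\rangle+2\re\langle\psi_h',R_h\rangle,\qquad R_h=N(\psi_h)-N(\psi)_h .
\]
The second term on the right tends to zero uniformly. Indeed $\|A_s\psi_h-(A\psi)_h\|_{\Q^*}\le Ch$, while $h\psi_h'=\psi(\cdot+h)-\psi\to0$ uniformly in $\Q$.

For the third term, $R_h\to0$ uniformly in $L^2$ by~\eqref{eq:cubic}. Also $\int_0^{T'}\|R_h\|_\Q\,ds\le C$, by Jensen's inequality and the bound $\|N(u)\|_\Q\le3\kappa\|u\|_\infty^2\|u\|_\Q$. Splitting $\psi_h'=\psi_k'+(\psi_h'-\psi_k')$ with $k$ fixed, we get
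\[
\limsup_{h\to0}\int_0^{T'}|\langle\psi_h',R_h\rangle|\,ds\le C\sup_{[0,T']}\|\psi'-\psi_k'\|_{\Q^*},
\]
and the right side vanishes as $k\to0$. Integrating in $s$ and letting $h\to0$ now proves~\eqref{eq:balance} for $s<T$. The case $s=T$ follows by continuity.
\end{proof}

\subsection{Global existence}

We use the following local theory of Carles~\cite[Section~2.2]{Carles}. Let $U\in L^\infty_{\rm loc}(\R\times\R^3)$ be real and smooth in $x$, with every $x$-derivative of order at least two bounded. For initial data in $\Sigma=\{u\in H^1:xu\in L^2\}$, the equation $i\partial_tu=(-\Delta+U+\kappa|u|^2)u$ has a solution on a maximal interval $[0,t_*)$ with
\[
u,\ \nabla u,\ xu\in C([0,t_*),L^2)\cap L^{8/3}_{\rm loc}([0,t_*),L^4).
\]
If $t_*<\infty$, then $\|\nabla u(t)\|_2$ is unbounded as $t\to t_*$.

The usual Agmon argument shows that $\omega_0\in\Sigma$. Testing~\eqref{eq:EL} with $f^2\omega_0$, where $f=\min(|x|,n)$, gives
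\[
\int|\nabla(f\omega_0)|^2+\int(V_0+\kappa\omega_0^2-\mu_0)f^2\omega_0^2=\int|\nabla f|^2\omega_0^2\le1 .
\]
The function $V_0-\mu_0$ is bounded below and is at least $1$ outside a ball. Hence $\|f\omega_0\|_2$ stays bounded as $n\to\infty$.

Take $U=V_{\varepsilon t}$, continued as a constant in $t$ on either side of $[0,1/\varepsilon]$. Let $u(0)=\omega_0$ and $\psi(s)=u(s/\varepsilon)$, and let $T\le1$ with $T<\varepsilon t_*$. Taylor's formula gives $cW\le V_0+M\le C\langle x\rangle^2$, so $\Sigma$ embeds in $\Q$ and $\psi\in C([0,T],\Q)$. The right side of~\eqref{eq:GP} is then continuous in $\Q^*$. Since $C_c^\infty$ is dense in $\Q$, it follows that $\psi$ is a solution on $[0,T]$ in our sense. The embedding $W^{1,4}\subset L^\infty$ allows us to apply Lemma~\ref{lem:balance}. Lemma~\ref{lem:apriori} then bounds $\|\nabla\psi\|_2$ independently of $T$. Hence $\varepsilon t_*>1$, and we may take $T=1$. \hfill$\square$

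\section{Proof of Theorem~\ref{thm:poly}}\label{sec:poly}

Assumptions~\ref{as:W} and~\ref{as:V} hold, because $B$ is bounded and $\|f\|_{\MW}\le\|f\|_\infty$. Again it remains to construct the solution. The local step is the standard contraction argument, with the same exponents as in~\cite{BS}; see also~\cite{YZ,CarlesSharp}.

\subsection{Local existence}

Let $H=-\Delta+W$. Let $p\ge2$, $\frac2p+\frac3q=\frac32$, $\gamma=\frac1p(1-\frac2m)$ and $\sigma\ge0$. By \cite[Theorem~1.4 and Remark~1.7]{Mizutani}, which builds on~\cite{YZ}, Schwartz functions satisfy
\[
\|e^{-itH}f\|_{L^p([0,1],L^q)}\le C\|H^{\gamma/2}f\|_2,\qquad\|(1-\Delta)^{\sigma/2}f\|_q\le C\big(\|H^{\sigma/2}f\|_q+\|f\|_q\big).
\]
Choose $p=2+\frac2m$ and $\sigma=1-\gamma$. Then $\sigma-\frac3q=\frac1{2(m+1)}>0$, so these two bounds, the Sobolev embedding and density give
\begin{equation}\label{eq:strichartz}
\|e^{-itH}f\|_{L^p([0,1],L^\infty)}\le C\|H^{1/2}f\|_2=C\|f\|_\Q\quad\text{for all }f\in\Q .
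\end{equation}

Let $J=[t_0,t_1]\subset[0,1/\varepsilon]$ have length $|J|\le1$, and let $X=C(J,\Q)\cap L^p(J,L^\infty)$. The product rule and H\"older's inequality in time give
\[
\|uvw\|_{L^1(J,\Q)}\le C|J|^{1-2/p}\|u\|_X\|v\|_X\|w\|_X .
\]
Multiplication by $B_s$ is bounded on $\Q$, uniformly in $s$. For $u_0\in\Q$ define
\[
\Phi(u)(t)=e^{-i(t-t_0)H}u_0-i\int_{t_0}^te^{-i(t-\tau)H}\big(B_{\varepsilon\tau}+\kappa|u(\tau)|^2\big)u(\tau)\,d\tau .
\]
The group $e^{-itH}$ is unitary on $\Q$. Together with~\eqref{eq:strichartz} and Minkowski's inequality, this yields $\|\Phi(0)\|_X\le C\|u_0\|_\Q$ and
\[
\|\Phi(u)-\Phi(v)\|_X\le C\Big(|J|+|J|^{1-2/p}\big(\|u\|_X^2+\|v\|_X^2\big)\Big)\|u-v\|_X .
\]
Since $p>2$, the map $\Phi$ is a contraction of the ball of radius $2C\|u_0\|_\Q$ once $|J|$ is small. The admissible length depends only on an upper bound for $\|u_0\|_\Q$. The forcing term of the fixed point is continuous in $L^2$ by~\eqref{eq:cubic}. Hence the fixed point lies in $C^1(J,\Q^*)$ and satisfies the equation in~\eqref{eq:weak} with $s=\varepsilon t$.

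\subsection{Global existence}

Start from $\omega_0$ and concatenate local solutions. After any finite number of steps, the solution belongs to $L^p_tL^\infty_x$ with $p>2$, so it obeys the balance law by Lemma~\ref{lem:balance}. By Lemma~\ref{lem:apriori}, its $\Q$-norm is bounded by a constant that does not depend on the number of steps. The steps can therefore be given a fixed length, and finitely many of them reach $s=1$. Theorem~\ref{thm:cond} now gives~\eqref{eq:main}. \hfill$\square$

\end{document}
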